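\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z} \def\Q{\mathbb Q} \def\BB{\mathcal B}
\def\HH{\mathcal H} \def\XX{\mathcal X} \def\FF{\mathcal F}
\def\Aut{{\rm Aut}} \def\Out{{\rm Out}} \def\Inn{{\rm Inn}}
\def\Sym{{\rm Sym}} \def\Ker{{\rm Ker}} \def\ad{{\rm ad}}
\def\pr{{\rm pr}} \def\SS{\mathfrak S}

\title{Automorphisms of Artin groups of types $\tilde B$ and $\tilde D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the automorphism groups of the affine Artin groups $A[\tilde B_n]$
for all $n\ge3$ and $A[\tilde D_n]$ for all $n\ge4$.
They are generated by the inner automorphisms, the graph automorphisms and the
inversion of the standard generators.
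With the work of Charney and Crisp on types $\tilde A_n$ and $\tilde C_n$, this
settles the problem for the four infinite affine families.
The proof folds the Coxeter graph onto that of a braid group and studies the
kernel through point-pushing maps of an orbifold.
In type $\tilde D_n$ this kernel is not free, and we control it by an action on
a two-dimensional CAT(0) complex.

\smallskip\noindent
{\bf AMS Subject Classification\ \ } Primary: 20F36. Secondary: 20F28, 20F65, 57K20.

\smallskip\noindent
{\bf Keywords\ \ } Affine Artin groups, automorphisms, orbifold braid groups,
mapping class groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \emph{Coxeter graph} $\Gamma$ is a finite simple graph with edges labeled in
$\{3,4,\dots,\infty\}$, where the label $3$ is left unwritten.
For distinct vertices $s,t$, let $m_{s,t}$ be the label of the edge between them,
or $2$ if there is no such edge.
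The \emph{Artin group} $A[\Gamma]$ is generated by the vertices, subject to one
relation $sts\cdots=tst\cdots$, with $m_{s,t}$ letters on each side, for each
pair with $m_{s,t}<\infty$.
Making the generators involutions gives the \emph{Coxeter group} $W[\Gamma]$.
One speaks of \emph{spherical type} when $W[\Gamma]$ is finite and of
\emph{affine type} when it is a cocompact Euclidean reflection group.

Automorphism groups of Artin groups have been found one class at a time.
Braid groups were treated by Dyer--Grossman \cite{DG}, type $B_n$ by
Charney--Crisp \cite{CC}, and type $D_n$ by Soroko \cite{So1} for $n=4$,
Paris--Soroko \cite{PS3} for $n=5$ and Castel--Paris \cite{CP} for $n\ge6$.
Outside the spherical types there are results for right-angled Artin groups
(Laurence \cite{Lau}) and for several classes of two-dimensional Artin groups
(see Crisp \cite{Cr} and Vaskou \cite{Va}).

The connected graphs of affine type form four infinite families $\tilde A_n$,
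$\tilde B_n$, $\tilde C_n$, $\tilde D_n$, together with five exceptional graphs.
For $n\ge2$ the groups $A[\tilde A_n]$ and $A[\tilde C_n]$ have finite index in
mapping class groups of punctured spheres, and Charney--Crisp \cite{CC} used this
to compute their automorphism groups.
These are the only affine families in the recent list of known cases in
\cite{PS3}; open questions on spherical and affine types are collected in
Paris--Soroko \cite{PS2}.
The other two families have finite index in braid groups of orbifolds with cone
points (Allcock \cite{Al}), and the argument of \cite{CC} does not apply to them.

Here we determine $\Aut(A[\tilde B_n])$ for $n\ge3$ (Theorem \ref{thmB}) and
$\Aut(A[\tilde D_n])$ for $n\ge4$ (Theorem \ref{thmD}), that is, in every rank.
As far as we know, neither group had been computed for any $n$.
We deduce that these Artin groups have property $R_\infty$ (Corollary \ref{corR}).
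We do not treat the exceptional affine types, nor endomorphisms which are not
bijective.

The plan of the proof comes from Castel--Paris \cite{CP}.
One folds the forks of the graph to get a map onto a braid group, normalizes the
automorphism by the rigidity of that group, views the kernel as a point-pushing
group, and recovers the remaining generators from centralizers.
In \cite{CP} the kernel is free and the Artin group embeds in a mapping class
group, where reduction systems control centralizers.
In type $\tilde D_n$ two points are pushed at once in an orbifold, and the Birman
sequence which would separate them is not exact (see Flechsig \cite{Fl} and
Roushon \cite{Ro}).
Our main new tool is a CAT(0) complex which replaces reduction systems for this
kernel.
It is modeled on the branched covers of Allcock--Carlson--Toledo \cite{ACT} and
on the Deligne complex of Charney--Davis \cite{CD}, and its fixed trees play a
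role similar to those in Crisp \cite{Cr}.
Two other ingredients have precedents: quotients onto symmetric groups go back to
Artin \cite{Ar}, and the homology of the kernel of a folding is also used in
\cite{PS3}.

Section \ref{sec2} states the results, and Section \ref{sec3} sets up the braid
pictures and the theorems we quote.
Section \ref{sec4} shows that automorphisms respect the foldings.
Type $\tilde B_n$ is completed in Section \ref{sec5}.
The complex is built in Section \ref{sec6} and applied to type $\tilde D_n$ in
Section \ref{sec7}.

\section{Definitions and statements}\label{sec2}

Both graphs have vertices $t_0,\dots,t_n$.
In $\tilde B_n$ ($n\ge3$) the vertices $t_1,\dots,t_n$ form a path whose last
edge is labeled $4$, and $t_0$ is joined to $t_2$.
In $\tilde D_n$ ($n\ge4$) the vertices $t_1,\dots,t_{n-1}$ form a path, $t_0$ is
joined to $t_2$, and $t_n$ is joined to $t_{n-2}$.
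From now on $\Gamma$ is one of these graphs and $A=A[\Gamma]$.

We write $\ad_g(h)=ghg^{-1}$, and $C_H(g)$ for the centralizer of $g$ in $H$.
The symmetry group $\Sym(\Gamma)$ of the labeled graph acts on $A$, and commutes
with the automorphism $\chi:t_i\mapsto t_i^{-1}$.
Let $\zeta\in\Sym(\Gamma)$ exchange $t_0$ and $t_1$ and fix the other vertices.
An automorphism is \emph{standard} if it has the form $\ad_g\circ\psi$ with
$g\in A$ and $\psi\in\Sym(\Gamma)\times\langle\chi\rangle$.
The standard automorphisms form a group.

Let $\BB_n=A[A_{n-1}]$ be the braid group on $n$ strands, with generators
$s_1,\dots,s_{n-1}$ and half twist $\Delta$, and let $\omega:\BB_n\to\SS_n$ be
the map to the symmetric group.
Set $X=\{t_0,\dots,t_{n-1}\}$ and $Y=\{t_1,\dots,t_n\}$, and let $A_X$, $A_Y$ be
the subgroups they generate.
Then $A_X$ is of type $D_n$ (with $D_3=A_3$), and $A_Y$ is of type $B_n$ or
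$D_n$.
We identify $\BB_n$ with $A_X\cap A_Y$ by $s_i=t_i$.
There are three retractions, called \emph{foldings}.
\begin{itemize}
\item $q_Y:A\to A_Y$ sends $t_0$ to $t_1$.
\item $q_X:A\to A_X$ sends $t_n$ to $1$ in type $\tilde B_n$ and to $t_{n-1}$ in
type $\tilde D_n$.
\item $\rho=q_X\circ q_Y:A\to\BB_n$.
\end{itemize}
The kernel of $q_Y$ is the normal closure of $u=t_0t_1^{-1}$.
In type $\tilde D_n$ the kernel of $q_X$ is the normal closure of
$w=t_nt_{n-1}^{-1}$, and $\Ker(\rho)$ is the normal closure of $\{u,w\}$.

\begin{thm}\label{thmB}
For $n\ge3$, every automorphism of $A[\tilde B_n]$ is standard.
\end{thm}

\begin{thm}\label{thmD}
For $n\ge4$, every automorphism of $A[\tilde D_n]$ is standard.
\end{thm}

\begin{corl}\label{corOut}
We have $\Aut(A)\simeq A\rtimes(\Sym(\Gamma)\times\langle\chi\rangle)$.
In particular, with ${\rm Dih}_8$ the dihedral group of order $8$,
\begin{itemize}
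\item[(1)] $\Out(A[\tilde B_n])\simeq\Z/2\Z\times\Z/2\Z$ for $n\ge3$,
\item[(2)] $\Out(A[\tilde D_n])\simeq{\rm Dih}_8\times\Z/2\Z$ for $n\ge5$,
\item[(3)] $\Out(A[\tilde D_4])\simeq\SS_4\times\Z/2\Z$.
\end{itemize}
\end{corl}

\begin{proof}
The center of $A$ is trivial by McCammond--Sulway \cite{MS}, so $\Inn(A)\simeq A$.
Let $\gamma\in\Sym(\Gamma)$.
The automorphism $\chi\gamma$ reverses exponent sums, so it is not inner.
If $\gamma$ is inner, then some element of $W[\Gamma]$ induces $\gamma$ by
conjugation.
It sends each simple root to plus or minus a simple root, and the sign is
constant because $\Gamma$ is connected.
Since $W[\Gamma]$ is infinite, the sign is positive and the element is trivial.
Hence $\gamma=1$.
\end{proof}

A group $H$ has \emph{property $R_\infty$} if, for each $\varphi\in\Aut(H)$, the
action $g\cdot h=gh\varphi(g)^{-1}$ of $H$ on itself has infinitely many orbits.
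Calvez--Soroko \cite{CS} proved it in types $\tilde A_n$ and $\tilde C_n$, and
Soroko \cite{So2} proved the condition for length-preserving automorphisms of all
non-spherical Artin groups.

\begin{corl}\label{corR}
The kernel of $A\to W[\Gamma]$ is characteristic, and $A$ has property $R_\infty$.
\end{corl}

\begin{proof}
Standard automorphisms preserve this kernel.
They also preserve $\Ker(\rho)$ if $\Gamma\ne\tilde D_4$, and, if
$\Gamma=\tilde D_4$, the kernel of the map onto $\BB_3$ identifying the four
leaves.
So $A$ has a characteristic quotient $\BB_m$ with $m\ge3$.
This quotient has property $R_\infty$ (see \cite[Theorem 1]{CS}), and the property
passes from a characteristic quotient to the group.
\end{proof}

\section{Geometric representations}\label{sec3}

We first record four known results.
Background on mapping class groups can be found in Farb--Margalit \cite{FM}.

\begin{thm}[Castel--Paris {\cite[Theorem 2.1]{CP}}]\label{thmCP}
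Let $n\ge5$.
A homomorphism $A_X\to\BB_n$ with non-cyclic image is conjugate to one of the
form $t\mapsto\rho(t)^{\varepsilon}\Delta^{2p}$ $(t\in X)$, with
$\varepsilon=\pm1$ and $p\in\Z$.
In type $\tilde D_n$ the same holds for $A_Y$.
\end{thm}

\begin{thm}[Perron--Vannier \cite{PV}, Crisp--Paris \cite{CrP}]\label{thmF}
The kernel $F$ of $\rho:A_X\to\BB_n$ is free of rank $n-1$.
The $\BB_n$-module $V=F/[F,F]$ has a basis $v_1,\dots,v_{n-1}$ such that
\[
s_iv_{i+1}=v_{i+1}+v_i\,,\qquad s_{i+1}v_i=v_i-v_{i+1}\,,\qquad
s_iv_j=v_j\ \text{ if }|i-j|\ne1\,.
\]
\end{thm}

Indeed, $F$ is the fundamental group of the double cover of a disk branched over
$n$ points, and the $s_i$ act as Dehn twists along a chain of curves (see
\cite[Theorem 3.5]{CP}).
For $n=3$ this is the classical decomposition $\BB_4=F_2\rtimes\BB_3$.

\begin{thm}[Korkmaz \cite{Ko}; see also {\cite[Section 1]{CC}}]\label{thmK}
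In the extended mapping class group of a sphere with at least five punctures,
every isomorphism between finite index subgroups is a conjugation, and every
finite index subgroup has trivial centralizer.
\end{thm}

\begin{thm}[Dyer--Grossman \cite{DG}, Charney--Crisp \cite{CC}]\label{thmCC}
Let $n\ge3$.
\begin{itemize}
\item[(1)] $\Out(\BB_n)$ is generated by the inversion of the generators.
\item[(2)] Let $t_1,\dots,t_n$ be the standard generators of $A[B_n]$, and let
$c=(t_1\cdots t_n)^n$ be the generator of its center.
Then $\Out(A[B_n]/\langle c\rangle)\simeq(\Z/2\Z)^2$ is generated by the inversion
and by the automorphism $\tau$ of $A[B_n]$ given by $\tau(t_i)=t_{n-i}$ for $i<n$
and $\tau(t_n)=(t_1\cdots t_{n-1}t_nt_{n-1}\cdots t_1)^{-1}$.
\end{itemize}
\end{thm}

We set $M=A[B_n]/\langle c\rangle$.
It is the group of orientation-preserving mapping classes of a sphere with $n+2$
punctures which fix each of two given punctures.

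Now we describe Allcock's pictures.
Let $\sigma_0,\dots,\sigma_n$ be the standard generators of $\BB_{n+2}$, let $z$
be its full twist, and name the strands $a,x_1,\dots,x_n,b$ from left to right.
Let $\HH$ be the subgroup of braids whose permutation fixes $a$ and $b$, and
$\hat\HH$ the subgroup of those whose permutation preserves $\{a,b\}$.
Then $\HH/\langle z\rangle$ is the Artin group of type $\tilde C_n$, with standard
generators
\[
\alpha=\sigma_0^2\,,\qquad t_i=\sigma_i\ \ (1\le i\le n-1)\,,\qquad
\beta=\sigma_n^2
\]
(see \cite{Al} and \cite[Section 2]{CC}).
Put $y_1=\alpha$ and $y_{j+1}=\sigma_jy_j\sigma_j^{-1}$ for $1\le j\le n$.
The elements $y_1,\dots,y_{n+1}$ freely generate the kernel of the map which
forgets the strand $a$.
For $1\le j\le n$, the generator $\sigma_j$ commutes with $y_k$ when $k\ne j,j+1$,
and
\begin{equation}\label{eqy}
\sigma_jy_{j+1}\sigma_j^{-1}=y_{j+1}^{-1}y_jy_{j+1}\,,\qquad
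y_1\cdots y_{n+1}=zc^{-1}\,,\quad\text{where }c=(t_1\cdots t_{n-1}\beta)^n\,.
\end{equation}
We keep the same names for the images of these elements in quotients.

\begin{prop}\label{propEB}
Let $\Gamma=\tilde B_n$, and let $E$ be the quotient of $\HH$ by the relations
$z=\alpha^2=1$.
\begin{itemize}
\item[(1)] $E=A\rtimes\langle\alpha\rangle$, where $t_0=\alpha t_1\alpha$,
$t_n=\beta$, and $\alpha$ acts as $\zeta$.
We extend $q_Y$ to $E$ by $q_Y(\alpha)=1$.
\item[(2)] The subgroup $\Lambda'=q_Y^{-1}(\langle c\rangle)$ of $E$ has the
presentation
\[
\Lambda'=\langle y_1,\dots,y_{n+1}\mid y_1^2,\dots,y_n^2\rangle\,.
\]
So $\Lambda'=U*\langle c\rangle$ with $U=\langle y_1,\dots,y_n\rangle$.
Moreover $E=\Lambda'A_Y$, $E/\Lambda'=M$, and $q_Y(y_{n+1})=c^{-1}$.
\end{itemize}
\end{prop}

\begin{proof}
When $\alpha^2=1$, the relation $(\alpha t_1)^2=(t_1\alpha)^2$ says that $t_0$ and
$t_1$ commute.
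The other relations involving $t_0$ are the conjugates by $\alpha$ of those
involving $t_1$.
So both sides of (1) have the same presentation.

The group $\HH$ is the semidirect product of the free group on the $y_j$ by
$A[B_n]$, and $A[B_n]$ permutes the conjugacy classes of $y_1,\dots,y_n$.
Thus killing $\alpha^2$ amounts to killing $y_1^2,\dots,y_n^2$ in the free group.
The central element $z$ projects to $c$, which has infinite order, so killing it
does not affect this factor.
The remaining assertions follow from \eqref{eqy}.
\end{proof}

Geometrically, $\Lambda'$ is the fundamental group of a sphere with $n$ cone
points of order $2$ and two punctures, and $M$ acts on its conjugacy classes as
a mapping class group.
The two punctures correspond to $c$ and $y_{n+1}$.

For type $\tilde D_n$ we also need the half twist
$\sigma=\sigma_n\cdots\sigma_1\sigma_0\sigma_1^{-1}\cdots\sigma_n^{-1}$ along an
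arc from $a$ to $b$.
It commutes with $t_1,\dots,t_{n-1}$, and the braid relations give
$\sigma^2=y_{n+1}$ and $\beta=\sigma^{-1}y_n\sigma$.
Let $\Lambda=\langle r_1,\dots,r_n\mid r_1^2,\dots,r_n^2\rangle$.

\begin{prop}\label{propED}
Let $\Gamma=\tilde D_n$, and let $E$ be the quotient of $\hat\HH$ by the relations
$z=\alpha^2=1$.
\begin{itemize}
\item[(1)] The image of $\HH$ in $E$ is
$E^\circ=A\rtimes(\langle\alpha\rangle\times\langle\beta\rangle)$, where
$t_0=\alpha t_1\alpha$ and $t_n=\beta t_{n-1}\beta$.
The group $E$ normalizes $A$, and acts on it by standard automorphisms which
preserve $\Ker(\rho)$.
We extend $\rho$ to $E^\circ$ by $\rho(\alpha)=\rho(\beta)=1$.
\item[(2)] The kernel $G$ of the map $E\to\BB_n/\langle\Delta^2\rangle$ which
forgets $a$ and $b$ has the presentation
\[
G=\langle\sigma,y_1,\dots,y_n\mid y_i^2\,,\ (\sigma y_i)^2=(y_i\sigma)^2\,,\
[\sigma y_i\sigma^{-1},y_j]\text{ for }i<j\rangle\,.
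\]
Moreover $E=G\BB_n$, $A\cap G=\rho^{-1}(\langle\Delta^2\rangle)\cap A$, and
$\rho(\sigma^2)=\Delta^{-2}$.
\item[(3)] Map $G$ onto $(\Lambda\times\Lambda)\rtimes\Z/2\Z$ by sending $y_i$ to
$(r_i,1)$ and $\sigma$ to the exchange of the factors.
Let $N$ be the kernel, and let $P=G\cap E^\circ$ be the preimage of
$\Lambda\times\Lambda$.
There are central subgroups $Z_X\subset A_X$ and $Z_Y\subset A_Y$, exchanged by
the symmetry $t_i\mapsto t_{n-i}$, such that
$A\cap N=q_X^{-1}(Z_X)\cap q_Y^{-1}(Z_Y)$.
\end{itemize}
\end{prop}

\begin{proof}
The description of $E^\circ$ is obtained as in Proposition \ref{propEB}, noting
that $\beta$ is conjugate to $\alpha$ in $\hat\HH$.
The group $E$ is generated by $E^\circ$ and the half twist of $\BB_{n+2}$, which
acts on $A$ by $t_i\mapsto t_{n-i}$.
This gives (1).

We have $\hat\HH=\tilde G\rtimes\BB_n$, where $\tilde G$ is the two-strand braid
group of the plane punctured at $x_1,\dots,x_n$.
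By Lambropoulou \cite[Theorem 3]{Lam}, $\tilde G$ has the presentation in (2)
without the relators $y_i^2$; our generators are simultaneously conjugate in
$\BB_{n+2}$ to those of \cite{Lam}.
As before, killing $\alpha^2$ kills the $y_i^2$ in $\tilde G$, and killing $z$
does not affect the resulting group.
The value of $\rho(\sigma^2)$ follows from \eqref{eqy}.

Forgetting $b$ maps $\HH$ onto the subgroup
$\langle\alpha,t_1,\dots,t_{n-1}\rangle$ of $\BB_{n+1}$.
Modulo $\alpha^2$, this subgroup becomes
$A_X\rtimes\langle\alpha\rangle=\Lambda\rtimes\BB_n$.
Dividing by the image $z_a$ of $z$, we get a homomorphism defined on $E^\circ$.
On $A$ it is $q_X$ followed by the quotient by $Z_X=A_X\cap\langle z_a\rangle$.
Its kernel lies in $P$, and on $P$ it is the first coordinate of
$P\to\Lambda\times\Lambda$.
Forgetting $a$ gives in the same way $q_Y$ and the second coordinate.
This proves (3).
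\end{proof}

\section{Homomorphisms onto $A[A_{n-1}]$ and $A[D_n]$}\label{sec4}

Two lemmas about a single fork will be used repeatedly.

\begin{lem}\label{lemNil}
Let $H^\circ$ be a residually torsion-free nilpotent normal subgroup of a group
$H$.
Let $f,f',g\in H$ satisfy $ff'=f'f$, $fgf=gfg$ and $f'gf'=gf'g$.
If $f'f^{-1}$, $f^2$ and $g^2$ belong to $H^\circ$, then $f=f'$.
\end{lem}

\begin{proof}
Sending $t_0,t_1,t_2$ to $f',f,g$ defines a homomorphism
$A[D_3]=F\rtimes\BB_3\to H$.
Since $F$ is the normal closure of $t_0t_1^{-1}$, the subgroup
$\Pi=F\rtimes\langle s_1^2,s_2^2\rangle$ is mapped into $H^\circ$.
So it is enough to show that the image $\bar F$ of $F$ in any torsion-free
nilpotent quotient of $\Pi$ is trivial.
If it is not, then $H_1(\bar F;\Q)$ is a nonzero quotient of $V\otimes\Q$ on which
$\Pi$ acts unipotently.
But $s_1^2$ and $s_2^2$ act irreducibly on the plane $V\otimes\Q$ by Theorem
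\ref{thmF}, so this is impossible.
\end{proof}

We will apply this to pure braid groups, which are residually torsion-free
nilpotent by Falk--Randell \cite{FR}.

\begin{lem}\label{lemV}
Let $f,f',g\in A_X$ satisfy $fgf=gfg$ and $f'gf'=gf'g$.
Assume $\rho(f)=\rho(f')=s_i$ and $\rho(g)=s_j$ with $|i-j|=1$.
Then the class $d\in V$ of $f'f^{-1}$ lies in $\Z v_i$.
\end{lem}

\begin{proof}
In $V\rtimes\BB_n$ write $f=(\xi,s_i)$, $f'=(\xi+d,s_i)$ and $g=(\eta,s_j)$.
The first relation reads $\xi+s_i\eta+s_is_j\xi=\eta+s_j\xi+s_js_i\eta$.
Subtracting it from the second gives $d=(1-s_i)s_jd\in\Z v_i$.
\end{proof}

For $n\le4$, let $L$ be the set of vertices joined to $t_2$ by an unlabeled edge.
It is $\{t_0,t_1\}$ in $\tilde B_3$, $\{t_0,t_1,t_3\}$ in $\tilde B_4$, and
$\{t_0,t_1,t_3,t_4\}$ in $\tilde D_4$.

\begin{lem}\label{lemPerm}
Let $\psi:A\to\BB_n$ be an epimorphism.
Then $\omega\psi(t_2)$ is a transposition, and:
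\begin{itemize}
\item[(1)] if $n\ge5$, then $\psi(u)=1$, and also $\psi(w)=1$ in type
$\tilde D_n$;
\item[(2)] if $n=3$, then $\omega\psi(u)=1$;
\item[(3)] if $n=4$, then $\omega\psi$ takes at most two values on $L$.
\end{itemize}
\end{lem}

\begin{proof}
Since $t_n$ commutes with $t_0$, a homomorphism from $A$ which is constant on $X$
has abelian image.
The symmetric statement holds for $Y$ in type $\tilde D_n$.
So for $n\ge5$ everything follows from Theorem \ref{thmCP}.

Let $n\le4$, and let $\bar\psi:A\to\SS_3$ be $\omega\psi$ followed by an
epimorphism $\SS_n\to\SS_3$.
The elements of $L$ commute pairwise and are conjugate to $t_2$.
Recall that two commuting elements which satisfy the braid relation are equal.
If $\bar\psi(t_2)$ were even, $\bar\psi$ would therefore be constant on
$L\cup\{t_2\}\supset X$.
So $\bar\psi(t_2)$ is a transposition, and $\bar\psi$ maps $L$ to a single
transposition, which must be different from $\bar\psi(t_2)$.
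This settles $n=3$.
For $n=4$ exactly two transpositions lie over $\bar\psi(t_1)$, so it remains to
exclude that $\omega\psi(t_2)$ is a $4$-cycle.

Suppose it is, and set $K=\langle\psi(t_1),\psi(t_2)\rangle$ and
$h=\psi(t_1t_2t_1)$.
The group $\omega(K)$ contains a $4$-cycle and maps onto $\SS_3$, so it is
$\SS_4$.
The element $h^2$ is central in $K$.
Hence $\omega(h)$ is odd with trivial square, that is, a transposition.
We go through the Nielsen--Thurston types of $h$, using Gonz\'alez-Meneses--Wiest
\cite{GW}.
A periodic braid in $\BB_4$ is conjugate to a power of $s_1s_2s_3$ or of
$s_1^2s_2s_3$, so its permutation is not a transposition.
If $h$ is pseudo-Anosov, then the centralizer of $h^2$ is abelian, while $K$ is
not.
Otherwise $K$ preserves the non-empty canonical reduction system of $h^2$.
A curve of this system encloses two or three punctures.
Since $\omega(K)=\SS_4$, two curves of the system then enclose sets which meet
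without being nested, and this cannot happen for disjoint curves.
\end{proof}

\begin{prop}\label{propCharB}
In type $\tilde B_n$, the subgroup $\Ker(q_Y)$ is characteristic in $A$.
\end{prop}

\begin{proof}
Let $\varphi\in\Aut(A)$ and $f=q_Y\varphi$.
It suffices to prove $f(u)=1$.
The kernel $H^\circ$ of $\omega\rho$ on $A_Y=A[B_n]$ is the pure braid group on
$n+1$ strands.
Apply Lemma \ref{lemPerm} to $\rho\varphi$.
The elements $f(t)^2$, $t\in X$, lie in $H^\circ$.
If $\omega\rho\varphi(u)=1$, then Lemma \ref{lemNil} gives $f(u)=1$.

Otherwise $n=4$, and $\omega\rho\varphi(t_3)=\omega\rho\varphi(t_i)$ for some
$i\in\{0,1\}$.
Then $f(t_3)=f(t_i)$ by Lemma \ref{lemNil}.
Since $t_4$ commutes with $t_0,t_1,t_2$, the element $f(t_4)$ is central in $A_Y$.
So $M$ is generated by conjugates of one element, and has cyclic abelianization.
This is false, because the abelianization of $M$ is
$\Z^2/\langle(12,4)\rangle\simeq\Z\times\Z/4\Z$.
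\end{proof}

\begin{lem}\label{lemTwo}
In type $\tilde D_n$, let $f$ be an epimorphism from $A$ to $A_X$ or $A_Y$ such
that $\rho f=\rho$.
Then $\Ker(f)$ is $\Ker(q_X)$ or $\Ker(q_Y)$.
\end{lem}

\begin{proof}
The symmetry $t_i\mapsto t_{n-i}$ followed by $\ad_\Delta$ is an isomorphism
$A_Y\to A_X$ compatible with $\rho$, so we may take $A_X$ as the target.
The elements $f(u)$ and $f(w)$ normally generate $F$ in $A_X$.
They commute, so they are powers of one element of the free group $F$.
By Lemma \ref{lemV}, their classes in $V$ lie in $\Z v_1$ and $\Z v_{n-1}$
respectively.
These classes are not both zero, and $v_1,v_{n-1}$ are independent.
It follows that $f(u)=1$ or $f(w)=1$, so $f$ factors through $q_Y$ or $q_X$.
The induced epimorphism is the identity on $\BB_n$ modulo the kernels of $\rho$,
and restricts to a surjection between free groups of rank $n-1$.
Hence it is an isomorphism.
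\end{proof}

In type $\tilde D_n$ we set $\Aut_\rho=\{\varphi\in\Aut(A)\mid\rho\varphi=\rho\}$.

\begin{prop}\label{propCharD}
Let $\Gamma=\tilde D_n$.
\begin{itemize}
\item[(1)] $\Aut(A)$ is generated by $\Aut_\rho$ and the standard automorphisms.
\item[(2)] Every element of $\Aut_\rho$ preserves $A\cap G$ and $A\cap N$.
\item[(3)] For every $g\in G$, the restriction of $\ad_g$ to $A$ lies in
$\Aut_\rho$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{thmCC}, each automorphism of $\BB_n$ is induced, through $\rho$,
by a standard automorphism of $A$.
For $n\ge5$, Lemma \ref{lemPerm} shows that $\Ker(\rho)$ is characteristic, and
(1) follows.

Let $n=4$ and $\varphi\in\Aut(A)$.
By Lemmas \ref{lemPerm} and \ref{lemNil}, $\rho\varphi$ is constant on each part
of a partition $L=L_1\sqcup L_2$.
Both parts are non-empty, since two transpositions do not generate $\SS_4$.
We may assume $|L_1|\ge2$.
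Define $\rho':A\to\BB_4$ by sending $L_1,t_2,L_2$ to $s_1,s_2,s_3$.
Then $\rho\varphi=\theta\rho'$ for a surjective endomorphism $\theta$ of $\BB_4$.
Braid groups are residually finite, hence Hopfian, so $\theta$ is an automorphism.
After composing $\varphi$ with a standard automorphism we have
$\rho\varphi=\rho'$.
If $|L_1|=2$, then $\rho'=\rho\gamma$ for some $\gamma\in\Sym(\Gamma)$, and
$\varphi\gamma^{-1}\in\Aut_\rho$.
Suppose $|L_1|=3$.
For $t\in L_1$, define an epimorphism $f_t:A\to A_X$ by sending
$t,\ L_1\setminus\{t\},\ t_2,\ L_2$ to $t_0,\ t_1,\ t_2,\ t_3$.
The three maps $f_t\varphi^{-1}$ satisfy $\rho f_t\varphi^{-1}=\rho$ and have
distinct kernels.
This contradicts Lemma \ref{lemTwo}, and proves (1).

Let $\varphi\in\Aut_\rho$.
It preserves $A\cap G$ by Proposition \ref{propED}\,(2).
By Lemma \ref{lemTwo} it permutes $\Ker(q_X)$ and $\Ker(q_Y)$, so it induces
isomorphisms between the groups $A_X$, $A_Y$.
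Their centers are infinite cyclic, and $Z_X$, $Z_Y$ have the same index in them.
So these isomorphisms respect $Z_X$ and $Z_Y$, and (2) follows from Proposition
\ref{propED}\,(3).

Finally, $\rho(y_i)=1$, and $\ad_\sigma$ preserves $\Ker(\rho)$ and fixes $\BB_n$
pointwise.
This gives (3).
\end{proof}

\section{Automorphisms of $A[\tilde B_n]$}\label{sec5}

Throughout this section $\Gamma=\tilde B_n$, and we use the notation of
Proposition \ref{propEB}.
Conjugation by any element of $E$ is a standard automorphism of $A$.
Since $c$ generates a free factor of $\Lambda'$ and is central in $A_Y$, we have
$C_E(c)=A_Y$.

\begin{lem}\label{lemC}
For each $\varphi\in\Aut(A)$ there is $g\in E$ such that $\ad_g\varphi$ preserves
$A_Y$.
\end{lem}

\begin{proof}
By Proposition \ref{propCharB}, $\varphi$ induces an automorphism of
$A/\Ker(q_Y)=A_Y$.
So $q_Y\varphi(c)=c^{\pm1}$, and $\varphi(c)$ is an element of infinite order of
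$\Lambda'$.
Its centralizer contains $\varphi(A_Y)$, which maps onto $M$.
Hence its conjugacy class in $\Lambda'$ is invariant under $M$.
A power of a pseudo-Anosov element of $M$ lifts to a pseudo-Anosov mapping class
of a surface double covering the orbifold, and such a map has no periodic
conjugacy class other than the trivial and the peripheral ones.
Therefore $\varphi(c)$ is conjugate in $\Lambda'$ to a power of $c$ or of
$y=y_{n+1}$.
Applying $q_Y$ shows that the exponent is $\pm1$.
After conjugating, we may assume $\varphi(c)=c^{\pm1}$ or $\varphi(c)=y^{\pm1}$.

In the second case $y\in A$ and $C_A(y)$ maps onto $M$.
Since $C_{\Lambda'}(y)=\langle y\rangle$, this forces $C_E(y)\subset A$.
However, $y_nyt_n$ commutes with $y$ by \eqref{eqy}, and it is not in $A$ because
$y_n\notin A$.
So $\varphi(c)=c^{\pm1}$, and $\varphi$ preserves $C_A(c)=A_Y$.
\end{proof}

\begin{lem}\label{lemY}
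For each $\varphi\in\Aut(A)$ there are $g\in E$ and $\varepsilon\in\{0,1\}$ such
that $\varphi$ agrees with $\ad_g\chi^\varepsilon$ on $A_Y$.
\end{lem}

\begin{proof}
We are free to compose $\varphi$ on the left with standard automorphisms.
Set $\mu=\ad_\Delta\circ\tau$, an automorphism of $A_Y$ fixing
$t_1,\dots,t_{n-1}$.
By Lemma \ref{lemC} and Theorem \ref{thmCC}, we may assume that $\varphi$
preserves $A_Y$ and agrees there, modulo $\langle c\rangle$, with the identity or
with $\mu$.
The generators $t_1,\dots,t_{n-1}$ are conjugate, so there are $p,k\in\Z$ with
\[
\varphi(t_i)=t_ic^p\ \ (1\le i\le n-1)\,,\qquad
\varphi(t_n)\in\{t_nc^k,\ \mu(t_n)c^k\}\,.
\]

The element $\varphi(u)$ is non-trivial and lies in $\Ker(q_Y)$, hence in
$\Lambda'\setminus\langle c\rangle$.
Write it in normal form in $U*\langle c\rangle$ as $c^{k_0}g_1c^{k_1}\cdots
g_lc^{k_l}$, with $l\ge1$.
Since $t_1$ normalizes $U$ and commutes with $c$, conjugation by $t_1c^p$ changes
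$k_0$ into $k_0+p$.
But $\varphi(u)$ commutes with $\varphi(t_1)$, so $p=0$.
The determinant of $\varphi$ on the abelianization of $A_Y$ is now $\pm1+kn$.
As $n\ge3$, we get $k=0$.

It remains to exclude $\varphi(t_n)=\mu(t_n)$.
The element $q_X\varphi(u)$ normally generates $q_X(\Ker(q_Y))=F$ in $A_X$, so its
class $d\in V$ is nonzero.
By Lemma \ref{lemV}, $d\in\Z v_1$.
Since $t_n$ commutes with $u$, the braid $\rho\varphi(t_n)$ fixes $d$.
On the other hand
\[
\rho\mu(t_n)=(s_{n-1}\cdots s_2s_1^2s_2\cdots s_{n-1})^{-1}
\]
sends $v_1$ to $-v_1$, because $s_2s_1^2s_2v_1=-v_1$ and $s_jv_1=v_1$ for $j\ge3$.
So $\varphi(t_n)=t_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lemY} we may assume that $\varphi$ is the identity on $A_Y$.
Then $q_Y\varphi=q_Y$ by Proposition \ref{propCharB}.
Apply Lemma \ref{lemY} again to write $\varphi\zeta=\ad_g\chi^\varepsilon$ on
$A_Y$.
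Since $q_Y\varphi\zeta=q_Y$, we have $\varepsilon=0$ and $q_Y(g)$ is central, that
is, $g\in\Lambda'$.
Thus $\varphi(t_0)=gt_1g^{-1}$, and $g$ commutes with $t_2,\dots,t_n$.

The full twist $(t_2\cdots t_n)^{n-1}$ fixes $y_1$, and acts on the free factor
$\langle y_2,\dots,y_{n+1}\rangle$ as conjugation by $(y_2\cdots y_{n+1})^{-1}$.
By normal forms, its fixed subgroup in $\Lambda'$ is
$\langle y_1,y_2\cdots y_{n+1}\rangle=\langle y_1\rangle*\langle c\rangle$.
So
\[
g=c^{k_0}y_1c^{k_1}\cdots y_1c^{k_l}\,,\qquad k_1,\dots,k_{l-1}\ne0\,.
\]
Here $l\ge1$, because $\varphi(t_0)\ne t_1$.
Suppose $l\ge2$.
Using $t_1y_1t_1^{-1}=y_2$, we obtain the normal form
\[
\varphi(u)=g\,(t_1g^{-1}t_1^{-1})
=c^{k_0}y_1\cdots c^{k_{l-1}}(y_1y_2)c^{-k_{l-1}}\cdots y_2c^{-k_0}
\]
in $U*\langle c\rangle$.
This element commutes with $t_1$, so each of its syllables does.
But its first syllable in $U$ is $y_1$, which does not.
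Hence $l=1$, and $\varphi(t_0)=c^{k_0}\alpha t_1\alpha c^{-k_0}=c^{k_0}t_0c^{-k_0}$.
Since $c$ centralizes $A_Y$, we conclude that $\varphi=\ad_{c^{k_0}}$.
\end{proof}

\section{Centralizers in the two-strand orbifold braid group}\label{sec6}

This section concerns the groups $N\subset P\subset G$ of Proposition
\ref{propED}.
Our reference for CAT(0) spaces is Bridson--Haefliger \cite{BH}.

Set $\sigma_i'=y_i\sigma y_i$ and $G_i=\langle\sigma,y_i\rangle$.
Killing the other $y_j$ shows that $G_i$ is a retract of $G$ with presentation
$\langle\sigma,y_i\mid y_i^2,[\sigma,\sigma_i']\rangle$.
So $G_i=\langle\sigma,\sigma_i'\rangle\rtimes\langle y_i\rangle\simeq
\Z^2\rtimes\Z/2\Z$.
For $i<j$ set $G_{ij}=\langle\sigma y_i\sigma^{-1},y_j\rangle\simeq(\Z/2\Z)^2$.

We define a piecewise Euclidean $G$-complex $\XX$ by its orbits of cells.
\begin{itemize}
\item There are vertices $o$, $e_i$, $d_i$, $f_{ij}$ ($i<j$), with stabilizers
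$\langle\sigma\rangle$, $\langle y_i\rangle$, $G_i$, $G_{ij}$.
\item For each $i$ there is a triangle $(o,e_i,d_i)$, with a right angle at $e_i$
and two sides of length $1$.
\item For each $i<j$ there is a unit square $(o,e_j,f_{ij},\sigma e_i)$.
\end{itemize}
The $2$-cells have trivial stabilizers.
The edges are the translates of their sides, and an edge is determined by its
endpoints.
The translates of the edges $[o,d_i]$ are called \emph{singular}.
They are the only edges with infinite stabilizer.

Let $T$ be the Bass--Serre tree of $\Lambda$, with a vertex $p_0$ of trivial
stabilizer whose neighbors $p_1,\dots,p_n$ are fixed by $r_1,\dots,r_n$.
The group $G/N$ acts properly on $T\times T$.
For $h\in\Lambda$ let $\Theta_h=\{(x,hx)\mid x\in T\}$, and subdivide $T\times T$
along these convex subsets.
The assignments
\[
o\mapsto(p_0,p_0)\,,\quad e_i\mapsto(p_i,p_0)\,,\quad d_i\mapsto(p_i,p_i)\,,\quad
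f_{ij}\mapsto(p_j,p_i)
\]
define an equivariant map $\pr:\XX\to T\times T$ which is an isometry on each
cell.
Two distinct $2$-cells with a common edge can have the same image only if this
edge is singular.
We say that a cycle in the link of a point is \emph{folded} at a direction $\xi$
if the map induced by $\pr$ on the cycle is not locally injective at $\xi$.
Then $\xi$ is tangent to a singular edge.

\begin{lem}\label{lemLink}
The complex $\XX$ is CAT(0).
Moreover, suppose that an embedded cycle of length $2\pi$ in the link of a point
is folded at $\xi$.
Then it is also folded at the opposite direction $\xi'$, and the singular edges
tangent to $\xi$ and $\xi'$ have the same stabilizer.
\end{lem}

\begin{proof}
Let $G_0$ be the amalgam of the $G_i$ over $\langle\sigma\rangle$, and let
$R=\Ker(G_0\to G)$.
The complex built from $G_0$ and the triangles alone is simply connected, since
$G_0$ is the direct limit of the stabilizers over a contractible strict
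fundamental domain (see \cite[Chapter II.12]{BH}).
The group $R$ acts freely on it, because the $G_i$ embed in $G$.
The quotient is the union of the triangles of $\XX$, which therefore has
fundamental group $R$.
Now $R$ is generated by the conjugates of the elements
$(\sigma y_i\sigma^{-1}y_j)^2$.
The four squares around a translate of $f_{ij}$ form a disk whose boundary
represents the corresponding conjugate.
So $\XX$ is simply connected.

There are finitely many shapes of cells, so it remains to show that embedded
cycles in links have length at least $2\pi$, and to examine those of length
$2\pi$.
The link of an interior point of an edge consists of arcs of length $\pi$ between
two poles, and both assertions are clear there.
The links of $e_i$ and $f_{ij}$ are $K_{2,n}$ and a $4$-cycle, with edges of
length $\pi/2$, and contain no singular direction.

In the link of $d_i$ the non-singular vertices have valence two.
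Erasing them leaves the complete bipartite graph on
$\Z^2/\langle\sigma\rangle$ and $\Z^2/\langle\sigma_i'\rangle$, with edges of
length $\pi/2$, where $\Z^2=\langle\sigma,\sigma_i'\rangle$.
It is mapped onto a $4$-cycle by reduction modulo $2$.
A cycle $(\xi,\eta,\xi',\eta')$ is folded at $\xi$ exactly when $\eta$ and $\eta'$
have the same image, which is also the condition for being folded at $\xi'$.
The directions $\xi,\xi'$ lie in the same part of the graph, so they have the same
stabilizer.

Finally consider $o$, where all singular edges have stabilizer
$\langle\sigma\rangle$.
The link of $(p_0,p_0)$ is $K_{n,n}$ with edges of length $\pi/2$.
The singular directions at $o$ are mapped to the midpoints of $n$ disjoint edges,
and the map of links is locally injective elsewhere.
So an embedded cycle without folds has length at least $2\pi$.
A cycle with folds is cut by them into pieces which project to locally injective
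paths between midpoints.
Each piece has length at least $\pi$.
If there is only one fold, the projected path leaves and reaches its midpoint
through the same half-edge.
It then contains a cycle of $K_{n,n}$ as a proper subpath, so it is longer than
$2\pi$.
Thus the length is always at least $2\pi$, and a folded cycle of length $2\pi$ has
exactly two folds, which are opposite.
\end{proof}

\begin{lem}\label{lemMirror}
For $k\ne0$, the fixed set $\FF$ of $\sigma^k$ is a tree of singular edges which
does not depend on $k$, and $\pr(\FF)\subset\Theta_1$.
The centralizer of $\sigma^k$ in $G$ is
$\langle\sigma\rangle\times\langle\sigma_1',\dots,\sigma_n'\rangle$, and the
second factor is free on the $\sigma_i'$.
\end{lem}

\begin{proof}
The fixed set is convex and is a union of singular edges, so it is a tree.
It contains the $n$ singular edges at $o$, and its edges at $d_i$ are the
$g[o,d_i]$ with $g\in\langle\sigma,\sigma_i'\rangle$.
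The group $C=\langle\sigma,\sigma_1',\dots,\sigma_n'\rangle$ centralizes $\sigma$.
By connectedness, the fixed set is the union of the $C$-translates of
$\bigcup_i[o,d_i]$.
Bass--Serre theory shows that $C$ is the amalgam of the groups
$\langle\sigma,\sigma_i'\rangle$ over $\langle\sigma\rangle$, which is the stated
product.
An element commuting with $\sigma^k$ preserves $\FF$, so it sends $o$ into $Co$,
and therefore belongs to $C$.
Lastly, $\Theta_1$ is the fixed set of $\sigma$ in $T\times T$.
\end{proof}

We call the translates of $\FF$ \emph{mirrors}.
Each singular edge lies in exactly one mirror, namely the fixed set of its
stabilizer, and each mirror projects into exactly one $\Theta_h$.
The next proposition is the result we need from this section.

\begin{prop}\label{propKey}
Let $\nu\in N$, $\nu\ne1$, and let $\bar C$ be the image of $C_P(\nu)$ in
$\Lambda\times\Lambda$.
\begin{itemize}
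\item[(1)] $\bar C$ contains no element of infinite order of $\Lambda\times1$ or
of $1\times\Lambda$.
\item[(2)] If $\nu$ is not conjugate in $G$ to a power of $\sigma$, then $\bar C$
is finite or virtually cyclic.
\end{itemize}
\end{prop}

\begin{proof}
The stabilizer of $\Theta_h$ in $\Lambda\times\Lambda$ is
$\{(g,hgh^{-1})\mid g\in\Lambda\}$.
For $h\ne h'$, the intersection of the stabilizers of $\Theta_h$ and $\Theta_{h'}$
is isomorphic to $C_\Lambda(h^{-1}h')$, which is cyclic.
So it is enough to prove that either $\bar C$ is finite, or it preserves a
non-empty finite family of sets $\Theta_h$, and that this family has at least two
members unless $\nu$ is conjugate to a power of $\sigma$.
By Bridson \cite{Br}, a cellular isometry of a CAT(0) complex with finitely many
shapes either fixes a point or has an axis.

{\it Case 1: $\nu$ fixes a point.}
The finite stabilizers meet $N$ trivially, and
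$N\cap G_i=\langle\sigma^2,\sigma_i'^2\rangle$.
If $\nu$ is conjugate to a power of $\sigma$, then its centralizer preserves a
mirror, so $\bar C$ preserves one set $\Theta_h$.
Otherwise $\nu$ is conjugate to $\sigma^k\sigma_i'^{\,l}$ with $kl\ne0$.
Then it fixes no edge, so its fixed set is one vertex, and $\bar C$ is finite.

{\it Case 2: $\nu$ has a unique axis.}
Since $\nu$ acts trivially on $T\times T$, the projection of this axis is compact.
It is invariant under $\bar C$, so $\bar C$ is finite.

{\it Case 3: $\nu$ has several axes.}
Any two axes bound a flat strip, which is a union of axes.
So we can choose an axis $\ell$ containing no vertex; it crosses edges
transversally.
The path $\pr\circ\ell$ is locally geodesic except at the \emph{fold points},
where $\ell$ passes between two $2$-cells with the same image.
This path is periodic in the CAT(0) space $T\times T$, so fold points exist, and
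they recur periodically along $\ell$.
Let $x,x'$ be consecutive fold points, lying on singular edges of mirrors
$\FF_1,\FF_2$, which project into $\Theta_h,\Theta_{h'}$.
The projection of $[x,x']$ is a geodesic which leaves the convex set $\Theta_h$
transversally.
It cannot end in $\Theta_h$, so $h\ne h'$.

We claim that $\FF_1$ and $\FF_2$ meet every other axis $\ell'$ of $\nu$.
Let $S$ be the flat strip between $\ell$ and $\ell'$.
The directions of $S$ at $x$ form a path of length $\pi$ between the two
directions of $\ell$, and this path goes through a pole of the link.
So, near $x$, the strip consists of two sectors with the same image cell, glued
along a segment of $\FF_1$.
Extend this segment to a straight segment $I$ of $S$ from $\ell$ to $\ell'$.
At each interior point of $S$, the directions of $S$ form an embedded cycle of
length $2\pi$.
By Lemma \ref{lemLink}, if $I$ arrives at such a point along $\FF_1$ with $S$
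folded along it, then it leaves the point in the same way.
Since $I$ crosses finitely many cells, $I\subset\FF_1$.
So $\FF_1$ meets $\ell'$, and likewise $\FF_2$.

The family of mirrors meeting all axes of $\nu$ is invariant under $C_P(\nu)$.
The corresponding sets $\Theta_g$ include $\Theta_h$ and $\Theta_{h'}$.
They all meet the compact set $\pr(\ell)$, so there are finitely many of them.
\end{proof}

\section{Automorphisms of $A[\tilde D_n]$}\label{sec7}

Now $\Gamma=\tilde D_n$, and $E$ is the group of Proposition \ref{propED}.
Since $E=G\BB_n$ and $\BB_n$ centralizes $\sigma$, Lemma \ref{lemMirror} gives
\[
C_E(\sigma^k)=C_E(\sigma)=C_G(\sigma)\BB_n\qquad(k\ne0)\,.
\]
View $M$ as a mapping class group of the sphere with punctures
$x_1,\dots,x_n,*,\infty$, fixing $*$ and $\infty$.
Let $\Phi$ be the kernel of the map $M\to\BB_n/\langle\Delta^2\rangle$ which
forgets $*$.

\begin{lem}\label{lemM}
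There is an isomorphism $M\to C_E(\sigma)/\langle\sigma\rangle$ which is
compatible with the maps to $\BB_n/\langle\Delta^2\rangle$, and which sends $\Phi$
onto $C_G(\sigma)/\langle\sigma\rangle$.
\end{lem}

\begin{proof}
Let $\HH_\sigma\subset\hat\HH$ be the stabilizer of the arc supporting $\sigma$.
It centralizes $\sigma$, and collapsing the arc to a point $*$ identifies
$\HH_\sigma/\langle\sigma,z\rangle$ with $M$.
This gives a homomorphism $M\to C_E(\sigma)/\langle\sigma\rangle$ compatible with
the two surjections onto $\BB_n/\langle\Delta^2\rangle$.
The braid $(\sigma y_i)^2$ is a full twist on the strands $a,b,x_i$, so the
classes of these $n$ braids form a basis of the point-pushing group $\Phi$.
Their images $\sigma\sigma_i'$ form a basis of $C_G(\sigma)/\langle\sigma\rangle$
by Lemma \ref{lemMirror}.
The five lemma finishes the proof.
\end{proof}

\begin{lem}\label{lemLocal}
Let $\varphi\in\Aut_\rho$, and let $\sigma_*$ be a conjugate of $\sigma$ in $G$.
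There is $h\in G$ such that $\varphi$ agrees with $\ad_h$ on $C_A(\sigma_*)$.
\end{lem}

\begin{proof}
By Proposition \ref{propCharD}\,(3) we may assume $\sigma_*=\sigma$, and we may
compose $\varphi$ with conjugations by elements of $G$.
We have $\sigma^4\in A\cap N$, since $\sigma^2\in E^\circ$.
The element $\sigma\sigma_i'$ maps to $(r_i,r_i)$.
So the image in $\Lambda\times\Lambda$ of the centralizer of $\sigma^4$ in
$A\cap G$ contains a finite index subgroup of the diagonal, and is not virtually
cyclic.
By Proposition \ref{propCharD}\,(2), $\varphi(\sigma^4)$ is an element of $N$ with
the same property.
By Proposition \ref{propKey}\,(2), it is conjugate in $G$ to a power of $\sigma$.
Hence we may assume that $\varphi$ preserves $C_A(\sigma)$.

The image $M_0$ of $C_A(\sigma)$ in $M$ has finite index, so its center is
trivial.
Thus $A\cap\langle\sigma\rangle$ is the center of $C_A(\sigma)$, and $\varphi$
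induces an automorphism of $M_0$.
By Theorem \ref{thmK}, this automorphism is conjugation by an extended mapping
class $f$.
Since $\rho\varphi=\rho$, it is the identity modulo $\Phi$; in particular $f$
normalizes $M_0\cap\Phi$.
If $f$ moved $*$ to another puncture, then forgetting that puncture would kill
$M_0\cap\Phi$.
This is impossible, as the image of $\Phi$ would still be an infinite
point-pushing group.
So $f$ fixes $*$, and induces a mapping class of the sphere with $n+1\ge5$
punctures.
This class centralizes the image of $M_0$, so it is trivial by Theorem \ref{thmK}.
Hence $f\in\Phi$.

Lift $f$ to $h\in C_G(\sigma)$ by Lemma \ref{lemM}.
For $g\in C_A(\sigma)$, the elements $\varphi(g)$ and $hgh^{-1}$ differ by an
element of $A\cap\langle\sigma\rangle\subset\langle\sigma^2\rangle$, and they have
the same image under $\rho$.
Since $\rho(\sigma^2)=\Delta^{-2}$ has infinite order, they are equal.
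\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Proposition \ref{propCharD} it suffices to consider $\varphi\in\Aut_\rho$.
By Lemma \ref{lemLocal} we may assume that $\varphi$ is the identity on
$C_A(\sigma)$.
In particular it fixes $t_1,\dots,t_{n-1}$.

We have $\alpha\sigma\alpha=\sigma_1'$, and
$\beta\sigma\beta=\sigma^{-1}\sigma_n'\sigma=\sigma_n'$.
So $t_0=\alpha t_1\alpha$ commutes with $\sigma_1'$, and $t_n=\beta t_{n-1}\beta$
commutes with $\sigma_n'$.
For $i\in\{1,n\}$, Lemma \ref{lemLocal} provides $h_i\in G$ such that
$\varphi=\ad_{h_i}$ on $C_A(\sigma_i')$.
The elements $\sigma^4$ and $\sigma_i'^{\,4}$ lie in both $C_A(\sigma)$ and
$C_A(\sigma_i')$, so $h_i$ commutes with them.
By Lemma \ref{lemMirror}, $h_i\in\langle\sigma,\sigma_i'\rangle$.
Therefore $\varphi(t_0)$ and $\varphi(t_n)$ are conjugates of $t_0$ and $t_n$ by
powers of $\sigma$.
After composing with a power of $\ad_\sigma$, we may assume
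\[
\varphi(t_i)=t_i\ \ (0\le i\le n-1)\,,\qquad\varphi(t_n)=\sigma^jt_n\sigma^{-j}
\]
for some $j\in\Z$.
We finish by showing that $j=0$.

By \eqref{eqy} we have $u=y_1y_2$ and $w=\sigma^{-1}y_{n-1}y_n\sigma$.
Their images in $\Lambda\times\Lambda$ are $(r_1r_2,1)$ and $(1,r_{n-1}r_n)$, both
of infinite order.
The element $u=\varphi(u)$ commutes with $w$ and with
$\varphi(w)=\sigma^jw\sigma^{-j}$.
If $j$ were odd, $r_1r_2$ would commute with $r_{n-1}r_n$ in $\Lambda$, which is
false.
So $j$ is even and $\sigma^j\in N$.
The element $\sigma^jw\sigma^{-j}w^{-1}$ of $N$ commutes with $u$, so it is
trivial by Proposition \ref{propKey}\,(1).
Then $\sigma^j$ commutes with $w$, and the same proposition gives $\sigma^j=1$.
Hence $j=0$ and $\varphi$ is the identity.

All the conjugations used were by elements of $E$, and these are standard
automorphisms by Proposition \ref{propED}\,(1).
\end{proof}

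\begin{thebibliography}{99}

\bibitem{Al} D. Allcock, \emph{Braid pictures for Artin groups},
Trans. Amer. Math. Soc. 354 (2002), 3455--3474.

\bibitem{ACT} D. Allcock, J. Carlson, D. Toledo,
\emph{Orthogonal complex hyperbolic arrangements}, Contemp. Math. 312 (2002).

\bibitem{Ar} E. Artin, \emph{Braids and permutations},
Ann. of Math. 48 (1947), 643--649.

\bibitem{Br} M. R. Bridson, \emph{On the semisimplicity of polyhedral isometries},
Proc. Amer. Math. Soc. 127 (1999), 2143--2146.

\bibitem{BH} M. R. Bridson, A. Haefliger,
\emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CS} M. Calvez, I. Soroko, \emph{Property $R_\infty$ for some spherical
and affine Artin--Tits groups}, arXiv:2106.13260.

\bibitem{CP} F. Castel, L. Paris, \emph{Endomorphisms of Artin groups of type D},
arXiv:2307.02880.

\bibitem{CC} R. Charney, J. Crisp, \emph{Automorphism groups of some affine and
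finite type Artin groups}, Math. Res. Lett. 12 (2005), 321--333.

\bibitem{CD} R. Charney, M. W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane
complements associated to infinite reflection groups},
J. Amer. Math. Soc. 8 (1995), 597--627.

\bibitem{Cr} J. Crisp, \emph{Automorphisms and abstract commensurators of
2-dimensional Artin groups}, Geom. Topol. 9 (2005), 1381--1441.

\bibitem{CrP} J. Crisp, L. Paris, \emph{Artin groups of type B and D},
Adv. Geom. 5 (2005), 607--636.

\bibitem{DG} J. L. Dyer, E. K. Grossman, \emph{The automorphism groups of the
braid groups}, Amer. J. Math. 103 (1981), 1151--1169.

\bibitem{FR} M. Falk, R. Randell, \emph{Pure braid groups and products of free
groups}, Contemp. Math. 78 (1988), 217--228.

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Fl} J. Flechsig, \emph{Braid groups and mapping class groups for
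2-orbifolds}, arXiv:2305.04273.

\bibitem{GW} J. Gonz\'alez-Meneses, B. Wiest, \emph{On the structure of the
centralizer of a braid}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 729--757.

\bibitem{Ko} M. Korkmaz, \emph{Automorphisms of complexes of curves on punctured
spheres and on punctured tori}, Topology Appl. 95 (1999), 85--111.

\bibitem{Lam} S. Lambropoulou, \emph{Braid structures in knot complements,
handlebodies and 3-manifolds}, arXiv:math/0008235.

\bibitem{Lau} M. R. Laurence, \emph{A generating set for the automorphism group of
a graph group}, J. London Math. Soc. 52 (1995), 318--334.

\bibitem{MS} J. McCammond, R. Sulway, \emph{Artin groups of Euclidean type},
Invent. Math. 210 (2017), 231--282.

\bibitem{PS2} L. Paris, I. Soroko,
\emph{Endomorphisms of Artin groups of type $B_n$}, arXiv:2409.12552.

\bibitem{PS3} L. Paris, I. Soroko,
\emph{Automorphisms of the Artin group of type $D_5$}, arXiv:2606.26082.

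\bibitem{PV} B. Perron, J. P. Vannier, \emph{Groupe de monodromie g\'eom\'etrique
des singularit\'es simples}, Math. Ann. 306 (1996), 231--245.

\bibitem{Ro} S. K. Roushon, \emph{A four-term exact sequence of surface orbifold
pure braid groups}, arXiv:2309.12155.

\bibitem{So1} I. Soroko, \emph{Artin groups of types $F_4$ and $H_4$ are not
commensurable with that of type $D_4$}, Topology Appl. 300 (2021).

\bibitem{So2} I. Soroko, \emph{Property $R_\infty$ for Artin and Coxeter groups
whose outer automorphisms are length-preserving}, arXiv:2610.13904.

\bibitem{Va} N. Vaskou, \emph{Automorphisms of large-type free-of-infinity Artin
groups}, Geom. Dedicata 219 (2025).

\end{thebibliography}

\end{document}
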